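\documentclass[12pt,oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\diag}{\operatorname{diag}}

\title{On factors that cannot be reached by closing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a mixing subshift of finite type with an equal entropy factor of finite type which is not its image under any composition of closing maps. Hence the passage to powers in a theorem of Kitchens, Marcus and Trow cannot be avoided. We also show that no fixed power suffices, and that the least number of closing maps between two such shifts can be any positive integer.
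\end{abstract}
\maketitle

\section{Introduction}

A factor map between subshifts is \emph{right-closing} when it never identifies two distinct points that agree on a left half-line, and \emph{left-closing} when the same holds for right half-lines. A \emph{closing} map is a map of either kind. Closing maps are finite-to-one, and among the finite-to-one maps they are the best understood. The algebraic constraints they impose were found by Boyle, Marcus and Trow, \cite{BMT}, and Ashley determined when there is a closing factor map between two given mixing subshifts of finite type, \cite{A}. It is therefore natural to approach the equal entropy factor problem, cf.\ \S 7 in \cite{B2}, by composing closing maps.

Adler and Marcus asked whether every finite-to-one factor map between irreducible subshifts of finite type is such a composition, \cite{AM}. Kitchens showed that this is not so, \cite{K}, and decompositions of a given map were studied further by Trow, \cite{Tr}. An indecomposable map does not rule out the approach, however, because some other map between the same two shifts may decompose. What matters for the factor problem is the following question.
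\begin{quote}
If $X$ and $Y$ are mixing subshifts of finite type and $Y$ is a finite-to-one factor of $X$, is there \emph{some} factor map $X\to Y$ which is a composition of closing factor maps?
\end{quote}
Let $c(X,Y)\in\{1,2,\dots,\infty\}$ denote the least number of maps in such a composition, and let $X^n$ denote $X$ with the $n$-th power of the shift. Kitchens, Marcus and Trow proved that the answer is eventually yes: their theorem in \cite{KMT} gives $c(X^n,Y^n)\le 2$ for all large $n$. Their intermediate system comes from an eventually positive integer matrix, and so it is only available for large powers. To my knowledge it has not been decided whether the powers are needed.

We show that the answer to the question is no. More precisely, Theorem \ref{main} gives for every $N$ a pair as above with $c(X^n,Y^n)=\infty$ for all $n\le N$. Theorem \ref{finite} shows that the bound $2$ fails too when compositions do exist: every positive integer occurs as $c(X,Y)$. The intermediate systems are allowed to be arbitrary subshifts.

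The proofs combine two obstructions. A closing map removes some factors of the inverse zeta function. The dimension module dictates, for each factor, whether a right-closing or a left-closing map must remove it, while positivity of traces restricts the order in which the factors can disappear. In the main example there are two factors which must be removed simultaneously, but from opposite sides. The first obstruction is a local version of the ideal class obstructions in \cite{BMT}. The factor maps come from a two-vertex version of Sch\"utzenberger's factorizing codes, cf.\ Chapter 14 in \cite{BPR}, built on the factorizations of $1+t+\dots+t^{r-1}$ found by Krasner and Ranulac, \cite{KR}. In the theory of codes the analogue of Kitchens' example is due to C\'esari, \cite{C}. The paper ends with an explicit pair for which $c(X,Y)=\infty$.

\section{Closing maps and dimension modules}

\subsection{Setup and notation}

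We use the terminology of \cite{LM} and write SFT for subshift of finite type. The edge shift of a graph $G$ is $X_G$. Set $\Lambda:=\mathbb Z[t,t^{-1}]$. For a $\Lambda$-module $M$ and $g\in\Lambda$, set
$$
M[g]:=\{x\in M:\ gx=0\}.
$$
Unless a prime is specified, \emph{coprime} means coprime over $\mathbb Q$. \emph{Torsion-free} means torsion-free as an abelian group. Two coprime polynomials generate an ideal which contains a non-zero integer. Hence:
\begin{itemize}
\item[$(*)$] An element of a torsion-free $\Lambda$-module which is annihilated by two coprime polynomials is zero.
\end{itemize}

For an integer $d\times d$ matrix $E$, acting on row vectors, set
$$
\chi_E:=\det(I-tE),\qquad M(E):=\Lambda^d/\Lambda^d(I-tE).
$$
The module $M(E)$ is annihilated by $\chi_E$. It is the direct limit of $\mathbb Z^d$ under $E$, and in particular it is torsion-free. When $E$ is the adjacency matrix of a graph whose edge shift is conjugate to $X$, both objects are conjugacy invariants of $X$. They are the inverse zeta function and the dimension module, cf.\ \S 6.4 and \S 7.5 in \cite{LM}, and we denote them by $\chi_X$ and $M(X)$.

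Factors in $\mathbb Z[t]$ of a polynomial with constant term $1$ will be normalized to have constant term $1$. For such a polynomial $g$, define integers $\tau_j(g)$ by
$$
-tg'(t)/g(t)=\sum_{j\ge1}\tau_j(g)t^j .
$$
Then $\tau_j(gh)=\tau_j(g)+\tau_j(h)$, and $\tau_j(g)$ depends only on $g$ modulo $t^{j+1}$. For $\epsilon=\pm1$,
\begin{equation}\label{tau}
\tau_j(1-\epsilon t^d)=\begin{cases} d\,\epsilon^{j/d} & \text{if } d\mid j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For an SFT $X$ the number $\tau_j(\chi_X)$ counts the points fixed by the $j$-th power of the shift, so
\begin{equation}\label{positive}
\tau_j(\chi_X)\ge0,\qquad j\ge 1.
\end{equation}

\subsection{Chains of closing maps}

The two lemmas in this subsection are known, cf.\ \cite{BMT}. We include proofs in the form we need. For a point $x$ of a subshift, let $\mathbb U(x)$ be the set of points of that subshift which agree with $x$ on some left half-line.

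\begin{lemma}\label{exact}
Let $\pi:X\to Y$ be a closing factor map between irreducible SFTs. Then $\psi:=\chi_X/\chi_Y\in\mathbb Z[t]$, and there is a torsion-free $\Lambda$-module $K$, annihilated by $\psi$, such that the following holds.
\begin{itemize}
\item[a)] If $\pi$ is right-closing, there is an exact sequence
$$0\to K\to M(X)\to M(Y)\to0,$$
and $\pi(\mathbb U(x))=\mathbb U(\pi(x))$ for all $x\in X$.
\item[b)] If $\pi$ is left-closing, there is an exact sequence
$$0\to M(Y)\to M(X)\to K\to0.$$
\end{itemize}
The module $K$ may depend on which of the two cases is considered.
\end{lemma}
\begin{proof}
Assume that $\pi$ is right-closing. By Propositions 8.1.9 and 5.1.11 in \cite{LM} we can recode so that $\pi$ comes from a right-resolving homomorphism $\theta$ between strongly connected graphs, with adjacency matrices $A$ and $B$. Let $U_{vw}=1$ when $\theta(v)=w$ and $U_{vw}=0$ otherwise. Since $\theta$ is right-resolving, $AU\le UB$ entrywise. Let $l$ be a positive left eigenvector of $A$ and $r$ a positive right eigenvector of $B$. The spectral radii agree because $\pi$ is finite-to-one, so $l(UB-AU)r=0$. Hence $AU=UB$. This means that $\theta$ is bijective on the edges leaving any vertex, and it follows that $\pi(\mathbb U(x))=\mathbb U(\pi(x))$.

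The map $x\mapsto xU$ on integer row vectors is surjective and intertwines $A$ and $B$. Let $E$ be a matrix for the restriction of $A$ to its kernel. Then $\chi_A=\chi_E\chi_B$. Since $I-tB$ is injective over $\Lambda$, the snake lemma gives a) with $K=M(E)$.

When $\pi$ is left-closing, the same argument for the reversed graphs gives $U^TA=BU^T$. The map $x\mapsto xU^T$ is injective and has free cokernel. Let $E$ be a matrix for the map which $A$ induces on the cokernel, and conclude as before.
\end{proof}

\begin{lemma}\label{sft}
Let $\pi:Z\to Y$ be a closing factor map from an irreducible sofic shift onto an SFT. Then $Z$ is an SFT.
\end{lemma}
\begin{proof}
We may assume that $\pi$ is right-closing. Let $\rho:X_F\to Z$ be the minimal right-resolving cover, and let $x\in X_F$. By Lemma \ref{exact} the map $\pi\circ\rho$ takes $\mathbb U(x)$ onto $\mathbb U(\pi\rho(x))$. As $\pi$ is injective on $\mathbb U(\rho(x))$, it follows that $\rho(\mathbb U(x))=\mathbb U(\rho(x))$. By Lemma 2.8 in \cite{Th}, the labeling map of a right-resolving and follower-separated graph is injective on the set of points $x$ with this property. Thus $\rho$ is a conjugacy.
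\end{proof}

A \emph{closing chain} of length $r\geq 1$ from $X$ to $Y$ is a sequence
\begin{equation}\label{chain}
X=Z_0\to Z_1\to\cdots\to Z_r=Y
\end{equation}
of closing factor maps between subshifts. Thus $c(X,Y)$ is the least length of a closing chain. When $X$ and $Y$ are irreducible SFTs, every $Z_i$ is irreducible and sofic, and Lemma \ref{sft}, applied from right to left, shows that every $Z_i$ is an SFT. Lemma \ref{exact} then applies to each step. We say that the $i$-th step \emph{removes} the polynomial $\chi_{Z_{i-1}}/\chi_{Z_i}$. The product of the removed polynomials is $\chi_X/\chi_Y$.

\section{A family of factor maps}

\subsection{The construction}\label{construction}

Our graphs have two main vertices, $1$ and $2$, joined by \emph{arcs}. An arc is a path from a main vertex to a main vertex whose interior vertices are not main and lie on no other arc. Let $A(t)$ be the $2\times2$ matrix whose $(i,j)$ entry is the sum of $t^{\text{length}}$ over the arcs from $i$ to $j$. Elimination of the interior vertices shows that the edge shift has inverse zeta function $\det(I-A(t))$ and dimension module $\Lambda^2/\Lambda^2(I-A(t))$, cf.\ \cite{B1}.

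Fix integers $m>n\ge1$, a prime $p$, a finite set $\mathcal B$ and a polynomial $z\in t^m\mathbb Z[t]$ with non-negative coefficients. Let $H$ be the graph with the following arcs:
\begin{itemize}
\item from $1$ to $1$, an arc $a$ of length $n$ and a set $\mathcal B$ of arcs of length $m$;
\item from $1$ to $2$, a set $\mathcal U$ of $p$ arcs of length $m$;
\item from $2$ to $1$, a set $\mathcal V$ of $p$ arcs of length $m$;
\item from $2$ to $2$, a set $\mathcal Z$ of arcs whose lengths are enumerated by $z$.
\end{itemize}
Set $\mathcal A:=\{a\}\cup\mathcal B$. We regard the arcs of $H$ as non-commuting variables, and we identify a set of arcs with the sum of its elements.

Let $P$ and $S$ be polynomials in the variables from $\mathcal A$, with non-negative integer coefficients and constant term $1$, such that
\begin{equation}\label{code}
C:=P(\mathcal A-1)S+1
\end{equation}
has non-negative coefficients. The constant term of $C$ is $0$. Set
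$$
\mathbf B:=\begin{pmatrix}\mathcal A&\mathcal U\\ \mathcal V&\mathcal Z\end{pmatrix},
\qquad
\mathbf A:=\begin{pmatrix}C&P\mathcal U\\ \mathcal VS&\mathcal Z\end{pmatrix},
$$
so that
\begin{equation}\label{factorization}
I-\mathbf A=\diag(P,1)\,(I-\mathbf B)\,\diag(S,1).
\end{equation}
Each word in $\mathbf A_{ij}$ is a path in $H$ from $i$ to $j$. Let $G$ be the graph which has, for each such word counted with multiplicity, an arc from $i$ to $j$ with as many edges as that path. Mapping each arc onto its path defines a graph homomorphism $G\to H$. We set
$$
X:=X_G,\qquad Y:=X_H.
$$
Both graphs are strongly connected.

\begin{lemma}\label{factor}
The induced map $X\to Y$ is a finite-to-one factor map.
\end{lemma}
\begin{proof}
Let $W_G$ and $W_H$ be the $(1,1)$ entries of the formal power series $(I-\mathbf A)^{-1}$ and $(I-\mathbf B)^{-1}$. The series $W_H$ contains each closed path at $1$ in $H$ once, and the coefficient of such a path in $W_G$ is the number of closed paths at $1$ in $G$ which map to it. Inverting \eqref{factorization} gives
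$$
W_H=S\,W_G\,P .
$$
Since $P$ and $S$ are non-negative with constant term $1$, no coefficient of $W_G$ exceeds $1$. Two distinct paths in $G$ with the same end points and the same image could be extended to closed paths at $1$, so there are no such pairs. The map is therefore finite-to-one by Theorem 8.1.16 in \cite{LM}.

The same identity shows that each closed path at $1$ in $H$ is the image of a path in $G$, apart from an initial and a final segment of bounded length. Hence every word of $Y$ occurs in the image of $X$, and the map is onto.
\end{proof}

\subsection{The dimension modules}

Let $P(t)$ and $S(t)$ be obtained by replacing each arc by $t^{\text{length}}$. In expressions over $\Lambda$ we write simply $P$ and $S$. Set
$$
\alpha:=1-t^n-(\#\mathcal B)t^m,\qquad \delta:=1-z,\qquad u:=pt^m,\qquad f:=\alpha\delta-u^2 .
$$
The modules $M(Y)$ and $M(X)$ are the quotients of $\Lambda^2$ by the rows of
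\begin{equation}\label{presentation}
D:=\begin{pmatrix}\alpha&-u\\-u&\delta\end{pmatrix}
\quad\text{and}\quad \diag(P,1)\,D\,\diag(S,1),
\end{equation}
respectively, and
\begin{equation}\label{dets}
\chi_Y=f,\qquad \chi_X=fPS,\qquad f\equiv1-t^n \pmod{t^m}.
\end{equation}

For a maximal ideal $\m$ of $\Lambda$, the localization $\Lambda_\m$ is a regular local ring of dimension two. In particular, its maximal ideal needs two generators.

\begin{definition}\label{admissible}
The data in Section \ref{construction} are \emph{admissible} when $PS$ is squarefree and coprime to $f$, and for every irreducible factor $\varphi$ of $PS$ there is a maximal ideal $\m=\m_\varphi$ of $\Lambda$ such that
\begin{itemize}
\item[a)] $\m\Lambda_\m$ is generated by $p$ and $\varphi$,
\item[b)] $\alpha PS/\varphi\notin\m$, and
\item[c)] $\delta\in\m^2$.
\end{itemize}
\end{definition}

Condition a) is easy to arrange. If $\varphi$ is non-constant and squarefree modulo $p$, it holds for $\m=(p,g)$, where $g$ lifts an irreducible factor of $\varphi$ modulo $p$.

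\begin{lemma}\label{local}
Assume that the data are admissible. Let $\varphi$ be an irreducible factor of $PS$, and set $\m:=\m_\varphi$, $R:=\Lambda_\m$ and $M:=M(X)_\m$.
\begin{itemize}
\item[i)] The $R$-module $M(Y)_\m$ is cyclic.
\item[ii)] If $\varphi$ divides $P$, the $R$-module $M[f]$ is not cyclic.
\item[iii)] If $\varphi$ divides $S$ and $g\in\Lambda$ is coprime to $f$, the $R$-module $M/M[g]$ is not cyclic.
\end{itemize}
\end{lemma}
\begin{proof}
We write $\m$ also for the maximal ideal of $R$. Then $\m=(u,\varphi)$ and $f\in\m^2$, while $\alpha$ and $PS/\varphi$ are units. Since $\alpha$ is a unit, i) follows from \eqref{presentation}.

ii) After discarding invertible diagonal matrices in \eqref{presentation}, we see that $M$ has generators $x_1,x_2$ and defining relations
$$
\varphi(\alpha x_1-ux_2)=0,\qquad \delta x_2=ux_1 .
$$
In terms of the generators $x:=\alpha x_1-ux_2$ and $x_2$, the relations become
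$$
\varphi x=0,\qquad fx_2=ux .
$$
Thus $Rx\cong R/\varphi R$ and $M/Rx\cong R/fR$. By $(*)$ we have $Rx\cap M[f]=0$, so $M[f]$ embeds in $R/fR$. Since $f(rx+yx_2)=(rf+yu)x$, we find that
$$
M[f]\cong J/fR,\qquad\text{where } J:=\{y\in R:\ yu\in(f,\varphi)\}.
$$
The ideal $J$ is proper, for otherwise $\m=(f,\varphi)\subseteq\m^2+\varphi R$, and $\m$ would be principal. It contains $\varphi$ and $f$. If $J$ were principal, it would be generated by $\varphi$ because $\varphi\notin\m^2$. Then $\varphi$ would divide $f$ in $R$, and hence in $\Lambda$, where it is prime. This contradicts admissibility. So $J/\m J$ has dimension at least two over $R/\m$.

Since $f\in\m^2$ we can write $f=uy_1+\varphi y_2$ with $y_1,y_2\in\m$. Then $y_1\in J$ and $\varphi\in J$, and hence $f\in\m J$. It follows that $J/fR$ maps onto $J/\m J$, and it is not cyclic.

iii) Now $M$ has generators $x_1,x_2$ and defining relations
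$$
\alpha\varphi x_1=ux_2,\qquad \delta x_2=u\varphi x_1 .
$$
There is therefore a homomorphism $M\to R/fR$ with $x_1\mapsto u$ and $x_2\mapsto\alpha\varphi$. Its image is $\m/fR$, which maps onto $\m/\m^2$ and is not cyclic. The module $R/fR$ is torsion-free because $f$ has constant term $1$. By $(*)$ the homomorphism vanishes on $M[g]$, and iii) follows.
\end{proof}

\section{The length of a closing chain}

\subsection{Every finite length occurs}

\begin{thm}\label{finite}
For every integer $k\ge1$ there are mixing SFTs $X$ and $Y$ with $c(X,Y)=k$.
\end{thm}
\begin{proof}
Take $n=1$, $m=2^k$, $p=3$, $\mathcal B=\emptyset$ and $z=t^{3m}$. Set $\varphi_j(t):=1+t^{2^{j-1}}$, which is an irreducible cyclotomic polynomial, and
$$
P_j:=\prod_{i\le j,\ i\text{ odd}}\varphi_i(a),\qquad
S_j:=\prod_{i\le j,\ i\text{ even}}\varphi_i(a),\qquad 0\le j\le k .
$$
Then $P_j(a-1)S_j+1=a^{2^j}$, so the pair $(P_j,S_j)$ defines a graph $G_j$, and $G_0=H$. Let $X=X_{G_k}$ and $Y=X_H$. Both are mixing, since $H$ has a cycle of length $1$ and $G_k$ has cycles of lengths $2m$ and $2m+1$.

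We first show that $c(X,Y)\le k$. Let $j$ be odd and let $e$ be the arc from $1$ to $1$ in $G_{j-1}$. We obtain $G_j$ from $G_{j-1}$ by replacing $e$ by an arc labeled $ee$, and each arc $w$ from $1$ to $2$ by two arcs labeled $w$ and $ew$. The other arcs are labeled by themselves. The labels define a homomorphism $G_j\to G_{j-1}$. Among the arcs leaving a given main vertex, no label is a prefix of another, so the induced map is right-closing. When $j$ is even, $e$ is replaced by $ee$ and each arc $w$ from $2$ to $1$ by $w$ and $we$, and the induced map is left-closing. All the shifts $X_{G_j}$ are irreducible, and they have the same entropy by Lemma \ref{factor}. A closing map preserves entropy, so these $k$ maps are onto by Corollary 4.4.9 in \cite{LM}.

Next we check that the data for $G_k$ are admissible. The polynomial $\alpha P_kS_k=1-t^m$ is squarefree modulo $3$, which gives ideals $\m_{\varphi_j}$ satisfying a) and b). Each of them contains $3$ and $y:=t^m-1$, and $-\delta=3y+3y^2+y^3$, so c) holds. Finally, $f$ takes the value $-9$ at every root of $P_kS_k$.

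Consider a closing chain \eqref{chain}. Each $\varphi_j$ divides exactly one of the removed polynomials. We claim that $j$ is odd if that step is right-closing, and even if it is left-closing.

To see this, localize the sequences from Lemma \ref{exact} at $\m=\m_{\varphi_j}$. By b), the polynomials removed in the other steps become units, so these steps give isomorphisms. The remaining step gives a short exact sequence involving $M:=M(X)_\m$, the cyclic module $M(Y)_\m$, and a torsion-free module $K$ annihilated by $\varphi_j$. If the step is right-closing, then $M/M[\varphi_j]$ is a quotient of $M/K\cong M(Y)_\m$. It is therefore cyclic, and $j$ is odd by iii) of Lemma \ref{local}. If the step is left-closing, then $M(Y)_\m$ embeds in $M[f]$ with a cokernel which embeds in $K$. This cokernel is zero by $(*)$. Thus $M[f]$ is cyclic, and $j$ is even by ii) of Lemma \ref{local}. This proves the claim.

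Write $\chi_{Z_i}=f\prod_{j\in J_i}\varphi_j$, where
$$
\{1,\dots,k\}=J_0\supseteq J_1\supseteq\dots\supseteq J_r=\emptyset .
$$
For $j\in J_i$ it follows from \eqref{tau}, \eqref{positive} and \eqref{dets} that
$$
0\le\tau_{2^{j-1}}(\chi_{Z_i})=1+\sum_{l\in J_i,\ l<j}2^{l-1}-2^{j-1}.
$$
This forces $\{1,\dots,j-1\}\subseteq J_i$. So each $J_i$ is an initial segment, and each $J_{i-1}\setminus J_i$ is an interval. By the claim the elements of this interval have the same parity, so there is at most one of them. Hence $r\ge k$.
\end{proof}

\subsection{Factors with no closing chain}

We need some notation for powers. Set $s:=t^n$ and $\Lambda_n:=\mathbb Z[s,s^{-1}]\subseteq\Lambda$. For $g\in\mathbb Z[t]$ with constant term $1$, define $\hat g\in\mathbb Z[s]$ by
$$
\hat g(t^n)=\prod_{\zeta^n=1}g(\zeta t).
$$
The roots of $\hat g$ are the $n$-th powers of the roots of $g$. Up to sign, its leading coefficient is the $n$-th power of that of $g$. Moreover, $g$ divides $\hat g(t^n)$ in $\mathbb Z[t]$, and $\tau_j(\hat g)=\tau_{jn}(g)$. If $X$ is an SFT and $s$ is used as the variable for $X^n$, then $\chi_{X^n}=\hat\chi_X$. The description as a direct limit shows that $M(X^n)$ is $M(X)$ considered as a $\Lambda_n$-module.

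\begin{thm}\label{main}
For every integer $N\ge1$ there are mixing SFTs $X$ and $Y$ and a finite-to-one factor map $X\to Y$ such that, for $1\le d\le N$, no factor map $X^d\to Y^d$ is a composition of closing factor maps.
\end{thm}
\begin{proof}
Set $n:=N!$. A closing chain remains a closing chain when we pass to a power, so it suffices to arrange that $c(X^n,Y^n)=\infty$.

\emph{The polynomials.} Set $m:=5n+1$. Let $\mathcal B$ have eight elements, let $b$ be the sum of five of them and $b'$ the sum of the other three. Set
$$
P_0:=(1+a)(1+a^4),\quad S_0:=1+a^2,\quad P:=P_0+b,\quad S:=S_0+b' .
$$
Since $P_0(a-1)S_0=a^8-1$, the polynomial \eqref{code} is
\begin{align*}
C&=a^8+b(a-1)S+P_0(a-1)b'+P(b+b')S\\
&=a^8+baS+P_0ab'+(P-1)bS+P_0b'(S-1)+bb'S ,
\end{align*}
which has non-negative coefficients. For any choice of $p$ and $z$ we therefore get a finite-to-one factor map $X\to Y$ from Lemma \ref{factor}. The graph $H$ has cycles of lengths $n$ and $m$, and $G$ has cycles of lengths $2m$, $2m+n$ and $3m$. Since $\gcd(m,n)=1$, both shifts are mixing. We have
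$$
P(t)=(1+t^n)(1+t^{4n})+5t^m,\qquad S(t)=1+t^{2n}+3t^m,
$$
and $\alpha=1-t^n-8t^m$.

The polynomials $P$ and $S$ are irreducible by a classical argument. In each of them the leading coefficient is a prime which exceeds the sum of the other coefficients, so all roots lie in the open unit disc. In a proper factorization one factor would have leading coefficient $\pm1$ and constant term $1$, and the product of its roots would have modulus $1$.

If $\theta$ and $\zeta\theta$ are roots of $P$ and $\zeta^n=1$, subtraction gives $5(\zeta^m-1)\theta^m=0$, and hence $\zeta=1$. So the roots of $\hat P$ are distinct. They are Galois conjugates, and $\hat P$ is therefore irreducible. The same holds for $\hat S$. The leading coefficients of $\hat P$, $\hat S$ and $\hat\alpha$ are $\pm5^n$, $\pm3^n$ and $\pm8^n$, so these three polynomials are pairwise coprime by Gauss' lemma.

\emph{The choice of $p$ and $z$.} Choose a prime $p\nmid15n$ such that, modulo $p$, the polynomials $P$ and $S$ are squarefree and $\hat P,\hat S,\hat\alpha$ are pairwise coprime. This excludes only finitely many primes. For $\varphi\in\{P,S\}$ choose a maximal ideal $\m_\varphi$ satisfying a) of Definition \ref{admissible}, and set $\n_\varphi:=\m_\varphi\cap\Lambda_n$. This is a maximal ideal of $\Lambda_n$ which contains $p$ and $\hat\varphi$, and hence neither of the other two polynomials among $\hat P,\hat S,\hat\alpha$. It follows that $\n_P\ne\n_S$ and that b) holds. It also follows that $\alpha$ lies in no member of the finite set $\Sigma$ of maximal ideals of $\Lambda$ which contain $\n_P$ or $\n_S$.

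By the Chinese remainder theorem there is a $z\in\Lambda$ such that
$$
1-z\in\m_P^2\cap\m_S^2,\qquad z\in\m'\ \text{ for all }\m'\in\Sigma\setminus\{\m_P,\m_S\}.
$$
We are free to change $z$ modulo $\bigcap_{\m'\in\Sigma}(\m')^2$. This ideal has finite index, and it contains $p^2$ and $t^L-1$ for some $L\ge1$. Adding multiples of $p^2$ to the coefficients and multiples of $L$ to the exponents, we may assume that $z\in t^m\mathbb Z[t]$ has non-negative coefficients. Adding $t^{2jL}+(p^2-1)t^{jL}$ for a large $j$, we may also assume that $z$ is monic of degree larger than $m$.

Now $f$ has leading coefficient $8$. As above, $\hat f$ is coprime to $\hat P\hat S$. Consequently $f$ and $\hat f(t^n)$ are both coprime to $PS$ and to $(\hat P\hat S)(t^n)$. In particular, the data are admissible. Since $f\equiv\alpha\delta$ modulo $p$, we also have
\begin{equation}\label{unit}
f\notin\m'\quad\text{for all }\m'\in\Sigma\setminus\{\m_P,\m_S\}.
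\end{equation}

\emph{Quotients of $M(Y)$.} Let $\varphi\in\{P,S\}$, $\m=\m_\varphi$ and $\n=\n_\varphi$. We claim:
\begin{itemize}
\item[$(**)$] If a $\Lambda$-module $Q$ is a quotient of $M(Y)$ as a $\Lambda_n$-module, then $Q_\m$ is a cyclic $\Lambda_\m$-module.
\end{itemize}
Indeed, $\Lambda/\n\Lambda=(\Lambda_n/\n)[t]/(t^n-s)$, and $t^n-s$ is separable because $p\nmid n$. This ring is therefore the product of the finite fields $\Lambda/\m'$, where $\m'$ runs through the maximal ideals containing $\n$. Hence $M(Y)/\n M(Y)$ is the direct sum of the modules $M(Y)/\m'M(Y)$. Since $f$ annihilates $M(Y)$, it follows from \eqref{unit} that only $\m'=\m$ contributes. By i) of Lemma \ref{local},
$$
\#(Q/\m Q)\le\#(Q/\n Q)\le\#(M(Y)/\n M(Y))\le\#(\Lambda/\m).
$$
As $Q$ is finitely generated, Nakayama's lemma gives $(**)$.

\emph{There is no closing chain.} Suppose that there is a closing chain from $X^n$ to $Y^n$. By the irreducibility of $\hat P$ and $\hat S$, the inverse zeta function of each shift in the chain is one of
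$$
\hat f\hat P\hat S,\qquad \hat f\hat P,\qquad \hat f\hat S,\qquad \hat f .
$$
Modulo $t^m$ we have $fP\equiv(1-t^{2n})(1+t^{4n})$ and $fS\equiv(1-t^n)(1+t^{2n})$. Since $4n<m$, it follows from \eqref{tau} that
$$
\tau_4(\hat f\hat P)=\tau_{4n}(fP)=-2n,\qquad
\tau_2(\hat f\hat S)=\tau_{2n}(fS)=-n .
$$
By \eqref{positive} the two middle possibilities do not occur. So one step removes $\psi:=\hat P\hat S$, while the other steps remove $1$ and induce isomorphisms of dimension modules. Set $M:=M(X)$. Lemma \ref{exact} gives a short exact sequence of $\Lambda_n$-modules involving $M$, $M(Y)$ and a torsion-free module $K$ annihilated by $\psi$.

Assume first that this step is right-closing. Then $K\subseteq M[\psi]$, so the $\Lambda$-module $M/M[\psi]$ is a quotient of $M(Y)$ over $\Lambda_n$. By $(**)$ its localization at $\m_S$ is cyclic. This contradicts iii) of Lemma \ref{local}, with $g=\psi(t^n)$.

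Assume then that the step is left-closing. Then $M(Y)$ embeds in $M[\hat f]$ over $\Lambda_n$, and the cokernel embeds in $K$. The cokernel is annihilated by $\hat f$ and $\psi$, so it is zero by $(*)$, applied over $\Lambda_n$. Furthermore, $M[\hat f]=M[f]$. Indeed, $f$ divides $\hat f(t^n)$, and for $x\in M[\hat f]$ the element $fx$ is annihilated by the coprime polynomials $PS$ and $\hat f(t^n)$. Thus $M[f]\cong M(Y)$ over $\Lambda_n$, and by $(**)$ the localization of $M[f]$ at $\m_P$ is cyclic. This contradicts ii) of Lemma \ref{local}.
\end{proof}

\begin{corollary}
As $(X,Y)$ ranges over the pairs of mixing SFTs for which $Y$ is a finite-to-one factor of $X$, the number $c(X,Y)$ takes every value in $\{1,2,\dots,\infty\}$.
\end{corollary}

\begin{ex}
For $N=1$ we have $n=1$, $m=6$ and
$$
P=1+t+t^4+t^5+5t^6,\qquad S=1+t^2+3t^6,\qquad \alpha=1-t-8t^6 .
$$
In this case $\Sigma=\{\m_P,\m_S\}$, so the last two parts of the proof of Theorem \ref{main} apply to any admissible choice of $p$ and $z$. We show that $p=3$ and $z=t^{12}$ is such a choice. Set
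$$
\m_P:=(3,t-1),\qquad \m_S:=(3,1+t^2)=(3,S).
$$
Condition a) is clear for $\m_S$, and it holds for $\m_P$ because $P(1)=9$ and $P'(1)=40$. Condition b) holds because $\alpha(1)S(1)=-40$, while $\alpha\equiv-t$ and $P\equiv2t$ modulo $\m_S$. Both ideals contain $3$ and $t^4-1$, so their squares contain $t^{12}-1$, which is c). Finally,
$$
f=(1-t-8t^6)(1-t^{12})-9t^{12}
$$
has leading coefficient $8$, so it is divisible by neither $P$ nor $S$.

The graphs $G$ and $H$ are given by the polynomial matrices
$$
\begin{pmatrix}C(t)&3t^6P\\3t^6S&t^{12}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}t+8t^6&3t^6\\3t^6&t^{12}\end{pmatrix},
$$
where
\begin{align*}
C(t)=1-\alpha PS={}&13t^7+7t^8+13t^9+5t^{10}+8t^{11}+60t^{12}\\
&+47t^{13}+40t^{14}+24t^{16}+24t^{17}+120t^{18}.
\end{align*}
The mixing SFT $X_H$ is a finite-to-one factor of the mixing SFT $X_G$, but no composition of closing factor maps takes $X_G$ onto $X_H$.
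\end{ex}

\end{document}
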